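\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{problem}{Problem}

\newcommand{\ta}{\boldsymbol{\tau}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\let\phi\varphi

\begin{document}

\title{Weak Haar type and the exact growth of\\ vector--valued Walsh--Paley martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<p<2$. Wenzel proved that weak Haar type $p$ implies Haar type $r$ for $r<p$, and that the Haar type $p$ constants for $n$ levels are then $O(\log n)$. We show that weak Haar type $p$ is equivalent to a martingale inequality for the Lorentz norm $l_{p,1}$, which gives the bound $(1+\log n)^{1/p'}$.

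Our main result is that this is best possible for Banach spaces, even for those of Rademacher type $2$. In particular, a space of weak Haar type $p$ need not have Haar type $p$. The results hold for all submultiplicative rates of growth, and they determine the possible orders of the Haar type ideal norms of a space.

The method is to interleave martingale steps of different sizes and to compare the quadratic forms belonging to the different sizes.
\end{abstract}

\section{Introduction}

For a Banach space $X$ and $1\le r\le2$, let $\ta_r(X|\cH_n)$ be the least constant $c$ such that
$$
 \Big\|\sum_{k=1}^n d_k\Big|L_r\Big\|\le c\Big(\sum_{k=1}^n\|d_k|L_r\|^r\Big)^{1/r}
$$
for the differences $d_1,\dots,d_n$ of every $X$--valued Walsh--Paley martingale. The space has {\em Haar type\/} $r$ if these constants are bounded. By a theorem of Pisier \cite{pis}, this happens exactly if $X$ has an equivalent $r$--smooth norm.

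For $1<p<2$, the space has {\em weak Haar type\/} $p$ if
$$
 \ta_2(X|\cH_n)=O(n^{1/p-1/2}).
$$
Extending results of Pisier \cite{pis} for general martingales, and in analogy with those of Mascioni \cite{mas} for Rademacher sums, Wenzel related the two concepts.

\begin{theorem}[Wenzel {\cite[Theorems 17 and 18]{wen95}}]\label{th:wenzel}
Weak Haar type $p$ implies Haar type $r$ for every $r<p$, and $\ta_p(X|\cH_n)=O(1+\log n)$.
\end{theorem}

The same is true for operators. A diagonal operator on $l_1$ shows that, for operators, the logarithm cannot be replaced by anything smaller than $(1+\log n)^{1/p'}$. Three problems are posed in \cite{wen95}: whether some {\em space\/} has weak Haar type $p$ without having Haar type $p$, whether $(1+\log n)^{1/p'}$ is the correct upper bound, and whether weak Haar type coincides with weak martingale type.

Related estimates appeared later in the theory of online learning. Srebro, Sridharan and Tewari \cite{sst} bound the Haar type $r$ constant by a multiple of $(p-r)^{-2}$, and Rakhlin and Sridharan \cite{rs} obtain an endpoint estimate with a factor $\log n$ for classes of functions. Nearly optimal renormings of superreflexive spaces are studied by Raja \cite{raja} and by Garc\'{\i}a-Lirola and Raja \cite{gr}. Our upper estimates are close in spirit to these works. We know of no earlier lower estimate at the endpoint for spaces.

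Write $d_1^*(t)\ge\dots\ge d_n^*(t)$ for the numbers $\|d_k(t)\|$ in non-increasing order. Our main theorem is the following.

\begin{theorem}\label{th:intro}
Let $1<p<2$.
\begin{itemize}
\item[\rm(a)] A Banach space $X$ has weak Haar type $p$ if and only if there is a constant $c$ such that
$$
 \Big\|\sum_{k=1}^n d_k\Big|L_2\Big\|\le c\,\Big\|\sum_{k=1}^n k^{-1/p'}d_k^*\Big|L_2\Big\|
$$
for all $X$--valued Walsh--Paley martingales. In this case
$$
 \ta_p(X|\cH_n)=O\big((1+\log n)^{1/p'}\big).
$$
\item[\rm(b)] There are a Banach space $X$ of weak Haar type $p$ and of Rademacher type $2$, and a constant $\delta>0$, such that
$$
 \ta_p(X|\cH_n)\ge\delta\,(1+\log n)^{1/p'}\quad\mbox{for all $n$.}
$$
\end{itemize}
\end{theorem}

This answers the first two problems. In the space of part (b), the inequality in (a) is sharp for {\em every\/} prescribed sequence $(d_k^*)$. The third problem has a positive answer too, but this needs only a known symmetrization argument.

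The situation differs from that of Rademacher sums, where Tzafriri's spaces \cite{tza} separate weak type from type. Rademacher sums can be rearranged, and this forces the type $p$ constants of a space of weak type $p$ to grow more slowly than every iterated logarithm. Martingales cannot be rearranged, and part (b) shows that the full loss then occurs.

The paper is arranged as follows. Section~\ref{sec:def} fixes the notation and replaces $n^{1/p-1/2}$ by an arbitrary submultiplicative sequence. Section~\ref{sec:comp} contains the upper estimates. In Section~\ref{sec:lemma} we prove an inequality for dyadic partitions, which is used in Section~\ref{sec:space} to build the extremal spaces. Theorem~\ref{th:intro} is deduced in Section~\ref{sec:main}. In Section~\ref{sec:final} we describe all possible orders of growth and treat Banach lattices.

\section{Definitions}\label{sec:def}

All spaces are real. The letter $c$ denotes universal constants, and a subscript shows on what else a constant depends. Their values may change from line to line.

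Let $\cD_k$ be the partition of $[0,1)$ into $2^k$ dyadic intervals, and let $\cF_k$ be the algebra that it generates. The symbols $\E$ and $\Prob$ refer to Lebesgue measure. A {\em Walsh--Paley sequence\/} is a sequence $d_k=r_kv_k$, where $r_k$ is the $k$-th Rademacher function and $v_k$ is $\cF_{k-1}$--measurable. Thus $d_k$ is a combination of the Haar functions of level $k$, and the function $\|d_k(\cdot)\|$ is $\cF_{k-1}$--measurable.

\begin{definition}
For an operator $T\colon X\to Y$ and $1\le r\le2$, let $\ta_r(T|\cH_n)$ be the least constant $\kappa$ such that
$$
 \Big\|\sum_{k=1}^n Td_k\Big|L_r\Big\|\le\kappa\Big(\sum_{k=1}^n\|d_k|L_r\|^r\Big)^{1/r}
$$
for all Walsh--Paley sequences. We write $\ta_r(T|\cM_n)$ if all sequences of mean zero martingale differences are allowed, and $\ta_r(T|\cR_n)$ if only $d_k=r_kx_k$ with $x_k\in X$ is allowed. The index $r=2$ is omitted, and $X$ stands for its identity map.
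\end{definition}

As in \cite{wen02}, general martingales are taken with respect to finite algebras. An operator has weak Haar, weak martingale or weak Rademacher type $p$ if $\ta(T|\cH_n)$, $\ta(T|\cM_n)$ or $\ta(T|\cR_n)$, respectively, is $O(n^{1/p-1/2})$.

\begin{definition}
A sequence $1=\phi_1\le\phi_2\le\dots$ is {\em admissible\/} if $\phi_{hn}\le\phi_h\phi_n$ for all $h,n$, and $\phi_h<\sqrt h$ for some $h$. In this case let
$$
 \cB_\phi^n:=\Big\{b_1\ge\dots\ge b_n\ge0\;:\;\sum_{k=1}^hb_k^2\le\phi_h^2\ \mbox{ for }h=1,\dots,n\Big\}.
$$
For $a\in\mathbb R^n$, with $(a_k^*)$ the non-increasing rearrangement of $(|a_k|)$, put
$$
 \|a\|_\phi:=\max_{b\in\cB_\phi^n}\sum_{k=1}^na_k^*b_k .
$$
\end{definition}

This expression is monotone in each $|a_k|$, and
\begin{equation}\label{eq:trivial}
 \|a\|_\infty\le\|a\|_\phi\le\phi_n\|a\|_2 .
\end{equation}
Every $b\in\cB_\phi^n$ satisfies $b_k\le\phi_k/\sqrt k$. If $\phi_n=n^{1/p-1/2}$ with $1<p<2$, this reads $b_k\le k^{-1/p'}$, while $((2/p-1)^{1/2}k^{-1/p'})$ belongs to $\cB_\phi^n$. Hence in this case
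\begin{equation}\label{eq:lorentz}
 (2/p-1)^{1/2}\,\|a\|_{p,1}\le\|a\|_\phi\le\|a\|_{p,1}:=\sum_{k=1}^nk^{-1/p'}a_k^* .
\end{equation}

From now on $\phi$ is admissible. By monotonicity and submultiplicativity, there is $0<\beta<1/2$ such that $\phi_n\le c_\phi n^\beta$. For $m=0,1,\dots$ we set
$$
 N_m:=\min\{n:\phi_n\ge2^m\}\quad\mbox{and}\quad
 \varrho_m(a):=\Big(\sum_{k\ge N_m}(a_k^*)^2\Big)^{1/2},
$$
where $\min\emptyset=\infty$. Then $N_0=1$, and $\phi_n<2^{m+1}$ for $n<N_{m+1}$.

\begin{lemma}\label{lem:seq}
For all $n$ and all finite sequences $a$,
$$
 \sum_{m\ge0}2^m\min\big(1,\sqrt{n/N_m}\big)\le c_\phi\phi_n
 \quad\mbox{and}\quad
 \sum_{m\ge0}2^m\varrho_m(a)\le c_\phi\|a\|_\phi .
$$
\end{lemma}

\begin{proof}
The terms with $N_m\le n$ add up to at most $2\phi_n$. If $n<N_m<\infty$, then
$$
 \phi_n<2^m\le\phi_n\phi_{\lceil N_m/n\rceil}\le c_\phi\phi_n(2N_m/n)^\beta .
$$
So $\sqrt{n/N_m}\le c_\phi(2^{-m}\phi_n)^{1/(2\beta)}$. Since $1/(2\beta)>1$, these terms are dominated by a geometric series with sum at most $c_\phi\phi_n$.

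For each $m$ with $\varrho_m(a)>0$ let $b_k^{(m)}:=\min(a_k^*,a_{N_m}^*)/s_m$, where $s_m$ is chosen such that $\|b^{(m)}\|_2=1$. Then $s_m\ge\varrho_m(a)$ and $s_m\ge\sqrt{N_m}\,a_{N_m}^*$. Therefore
$$
 \sum_ka_k^*b_k^{(m)}\ge s_m\ge\varrho_m(a)\quad\mbox{and}\quad
 \sum_{k\le h}(b_k^{(m)})^2\le\min(1,h/N_m).
$$
By the first inequality of the lemma, $c_\phi^{-1}\sum_m2^mb^{(m)}$ may be used in the definition of $\|a\|_\phi$. This gives the second inequality.
\end{proof}

\section{Comparison of martingales of different lengths}\label{sec:comp}

We first dispose of general martingales. No estimate of the following kind was available in \cite{wen95,wen02}. Its proof is the sequential symmetrization of Rakhlin, Sridharan and Tewari \cite{rst}, which we include for completeness.

\begin{proposition}\label{prop:sym}
For every operator $T$, every $n$ and $1\le r\le2$,
$$
 \ta_r(T|\cH_n)\le\ta_r(T|\cM_n)\le2\,\ta_r(T|\cH_n).
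$$
\end{proposition}

\begin{proof}
The first inequality is clear. Given martingale differences, select the atoms of their filtration successively by means of independent uniform random variables $\xi_1,\dots,\xi_n$. In this way we may assume that $d_k=g_k(\xi_1,\dots,\xi_k)$, where $g_k$ has mean zero in its last variable.

Take independent uniform variables $\xi_k^+,\xi_k^-$ and independent signs $\varepsilon_k$, and let $\xi_k:=\xi_k^{\varepsilon_k}$ and $\xi_k':=\xi_k^{-\varepsilon_k}$. All the variables $\xi_k,\xi_k'$ are again independent and uniform. Put
$$
 e_k:=g_k(\xi_{<k},\xi_k)-g_k(\xi_{<k},\xi_k')
 =\varepsilon_k\big(g_k(\xi_{<k},\xi_k^+)-g_k(\xi_{<k},\xi_k^-)\big).
$$
For fixed values of all $\xi_k^\pm$, this is a Walsh--Paley sequence in the signs. Moreover $\|e_k|L_r\|\le2\|d_k|L_r\|$, and the conditional expectation of $e_k$ given $\xi_1,\dots,\xi_n$ is $d_k$. Jensen's inequality completes the proof.
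\end{proof}

We shall use Wenzel's theorem on index sets of bounded local height, in the following form.

\begin{theorem}[Wenzel {\cite[Theorem 12]{wen95}}]\label{th:height}
Let $(d_k)$ be a finite Walsh--Paley sequence such that, for each $t$, at most $N$ of the vectors $d_k(t)$ are non-zero. Then
$$
 \Big\|\sum_kTd_k\Big|L_2\Big\|\le\ta(T|\cH_N)\Big(\sum_k\|d_k|L_2\|^2\Big)^{1/2}.
$$
\end{theorem}

For the rest of this section, assume that $\ta(T|\cH_h)\le\kappa\phi_h$ for all $h$. Fix a Walsh--Paley sequence $d_1,\dots,d_n$ and write
$$
 a_k:=\|d_k(\cdot)\|,\qquad S:=\|(a_k)\|_\phi,\qquad
 M_k:=\max_{j\le k}\Big\|\sum_{i\le j}Td_i\Big\| .
$$
A random set $F\subseteq\{1,\dots,n\}$ is {\em predictable\/} if $\{k\in F\}\in\cF_{k-1}$ for all $k$. Then $(\one_{\{k\in F\}}d_k)$ is a Walsh--Paley sequence, and we denote the corresponding maximal function by $M_F$.

\begin{lemma}\label{lem:atom}
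If $F$ is predictable, and if $|F|\le N$ and $\sum_{k\in F}a_k^2\le s^2$ everywhere, then
$\E M_F\le2\kappa\phi_N\,s\,\Prob(F\ne\emptyset)$.
\end{lemma}

\begin{proof}
Doob's inequality and Theorem~\ref{th:height} give
$\|M_F|L_2\|\le2\kappa\phi_Ns\,\Prob(F\ne\emptyset)^{1/2}$. Since $M_F$ vanishes where $F$ is empty, the Cauchy--Schwarz inequality applies.
\end{proof}

As in \cite{pis,wen95}, we now sort the differences by size. In addition we count them as they occur, so that the parts are estimated by random quantities instead of suprema.

\begin{proposition}\label{prop:L1}
$\E M_n\le c_\phi\kappa\,\E S$.
\end{proposition}

\begin{proof}
Say that $k$ has {\em size\/} $l\in\mathbb Z$ if $2^{l-1}<a_k\le2^l$. For $a_k>0$ let $\gamma(k)$ be the number of indices $i\le k$ of the same size as $k$. The sets
$$
 F_m:=\{k:a_k>0,\ N_m\le\gamma(k)<N_{m+1}\}
$$
are predictable, and $M_n\le\sum_mM_{F_m}$. Fix $m$ such that $F_m$ is not identically empty, and put
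$$
 N:=\min(n,N_{m+1}-1),\qquad\sigma:=\Big(\sum_{k\in F_m}a_k^2\Big)^{1/2}.
$$
Then $\phi_N<2^{m+1}$, and $F_m$ has at most $N$ elements of each size.

Delete from $\{1,\dots,n\}$ the indices of the $N_m-1$ largest $a_k$. Each size loses at most $N_m-1$ indices, whereas its first $N_m-1$ indices do not belong to $F_m$. Values of the same size differ at most by a factor $2$. Hence
\begin{equation}\label{eq:sigma}
 \sigma\le2\varrho_m(a).
\end{equation}

For $e\in\mathbb Z$ consider the predictable set
$$
 F_{m,e}:=\Big\{k\in F_m:\ 4^{e-1}<\sum_{i\in F_m,\ i\le k}a_i^2\le4^e\Big\}.
$$
It is empty unless $\sigma>2^{e-1}$, and the sum of $a_k^2$ over it is at most $4^e$. Choose $l_0\in\mathbb Z$ with $2^{e+1}\le2^{l_0}\sqrt N<2^{e+2}$. At most $4^e/4^{l_0-1}\le N$ elements of $F_{m,e}$ have size at least $l_0$. To them we apply Lemma~\ref{lem:atom} with $s=2^e$. For each $l<l_0$, we apply it to the elements of size $l$ with $s=2^l\sqrt N$. These values of $s$ add up to at most $5\cdot2^e$, so
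$$
 \E M_{F_{m,e}}\le20\,\kappa\,2^m\,2^e\,\Prob(\sigma>2^{e-1}).
$$
Summation over $e$ and \eqref{eq:sigma} yield
$$
 \E M_{F_m}\le80\,\kappa\,2^m\,\E\sigma\le160\,\kappa\,2^m\,\E\varrho_m(a).
$$
Now sum over $m$ and use Lemma~\ref{lem:seq}.
\end{proof}

The passage to other moments is the Garsia--Neveu argument \cite{gar}.

\begin{theorem}\label{th:upper}
If $\ta(T|\cH_h)\le\kappa\phi_h$ for all $h$, then every Walsh--Paley sequence satisfies
$$
 \|M_n|L_u\|\le c_\phi\,u\,\kappa\,\|S|L_u\|\qquad(1\le u<\infty).
$$
\end{theorem}

\begin{proof}
We may assume that $u>1$. With $M_0=0$ we have
$$
 M_n-M_{k-1}\le\|Td_k\|+\max_{j>k}\Big\|\sum_{k<i\le j}Td_i\Big\| .
$$
Here $\|Td_k\|\le\kappa S$, since $\|T\|=\ta(T|\cH_1)$. Applying Proposition~\ref{prop:L1} to $d_{k+1},\dots,d_n$ on each interval of $\cD_k$, we get
$$
 \E(M_n-M_{k-1}|\cF_k)\le c_\phi\kappa\,\E(S|\cF_k).
$$
On the other hand,
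$$
 M_n^u=u\int_0^{M_n}(M_n-x)\,d(x^{u-1})
 \le u\sum_{k=1}^n(M_n-M_{k-1})(M_k^{u-1}-M_{k-1}^{u-1}).
$$
The last factor is non-negative and $\cF_k$--measurable. Hence $\E M_n^u\le c_\phi u\kappa\,\E(SM_n^{u-1})$, and H\"older's inequality finishes the proof.
\end{proof}

\section{A combinatorial lemma}\label{sec:lemma}

Let $v_1$ be the space of sequences with the norm $|x_1|+\sum_i|x_{i+1}-x_i|$. Pisier and Xu \cite{px} proved that the real interpolation space $(v_1,l_\infty)_{\theta,q}$ has Rademacher type $2$ if $1/2<\theta<1$ and $2\le q<\infty$. We put
$$
 W:=(v_1,l_\infty)_{3/4,4},
$$
normalized so that $\|x\|_\infty\le\|x\|_W$. Their theorem will be used only to see that our examples have Rademacher type $2$.

Fix $n$, and let $E$ be the space of functions on $[0,1)$ that are constant on the members of $\cD_n$. Listing the $2^n$ values from left to right, we regard $E$ as a subspace of $W$. In this section an {\em interval\/} is a union of consecutive members of $\cD_n$.

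For disjoint intervals $J_i$, the map $(\lambda_i)\mapsto\sum_i\lambda_i\one_{J_i}$ has norm at most $2$ from $l_1$ to $v_1$, and at most $1$ from $l_\infty$ to $l_\infty$. By interpolation, there is a universal constant $c_0\ge1$ with
\begin{equation}\label{eq:l4}
 \Big\|\sum_i\lambda_i\one_{J_i}\Big\|_W\le c_0\|(\lambda_i)\|_4 .
\end{equation}

For a linear functional $\nu$ on $E$, write $\nu(J):=\nu(\one_J)$, and let $\|\nu\|_*$ be its norm with respect to $\|\cdot\|_W$. We consider the quadratic forms
$$
 P_k(\nu):=\sum_{I\in\cD_k}\nu(I)^2\qquad(k=0,\dots,n).
$$
The next lemma says that, up to a factor $2$, the total decrease of $P_k(\nu)$ as $k$ grows is bounded independently of $n$.

\begin{lemma}\label{lem:comb}
For every $\nu$ there are numbers $c_0^2\|\nu\|_*^2\ge R_0\ge\dots\ge R_n\ge0$ such that
$$
 P_k(\nu)\le2P_l(\nu)+6(R_k-R_l)\quad\mbox{for }0\le k\le l\le n .
$$
\end{lemma}

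\begin{proof}
For an interval $I$, let $\omega(I)$ be the maximum of $\sum_i|\nu(J_i)|^{4/3}$ over all families of disjoint intervals $J_i\subseteq I$. Put
$$
 R_k:=\sum_{I\in\cD_k}\omega(I)^{3/2}.
$$
Since $\omega$ is superadditive, $(R_k)$ is non-increasing. By duality, \eqref{eq:l4} gives $R_0\le c_0^2\|\nu\|_*^2$.

Fix $I\in\cD_k$. Let $J'$ run through the members of $\cD_l$ contained in $I$, and let $J$ be one of them for which $\omega$ is largest. The set $I\setminus J$ consists of two intervals $J_1,J_2$, possibly empty, and
$$
 |\nu(J_1)|^{4/3}+|\nu(J_2)|^{4/3}\le\omega(I)-\omega(J).
$$
Thus $|\nu(I)-\nu(J)|\le2^{1/4}(\omega(I)-\omega(J))^{3/4}$, and
$$
 \nu(I)^2\le2\nu(J)^2+2\sqrt2\,(\omega(I)-\omega(J))^{3/2}.
$$
By the choice of $J$ we have $\sum_{J'}\omega(J')^{3/2}\le\omega(J)^{1/2}\omega(I)$. Therefore
$$
 \omega(I)^{3/2}-\sum_{J'}\omega(J')^{3/2}
 \ge\omega(I)\big(\omega(I)^{1/2}-\omega(J)^{1/2}\big)
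 \ge\tfrac12(\omega(I)-\omega(J))^{3/2}.
$$
Combine the last two estimates, note that $4\sqrt2\le6$, and sum over $I$.
\end{proof}

\section{Extremal spaces}\label{sec:space}

Fix $b\in\cB_\phi^n$ with $b_n>0$. We are going to define a norm on the space $E$ of the previous section. It is modelled on the $J$--method of Lions and Peetre, but each term uses its own Hilbert norm. The way in which we interleave different scales resembles the vectors used by Kutzarova and Lin \cite{kl} in Schlumprecht's space.

In what follows $m$ runs through the integers $m\ge0$ with $N_m\le n$. Let
$$
 K_m:=\{k\le n:N_m\le k<N_{m+1}\}.
$$
Some of these sets may be empty. We have
\begin{equation}\label{eq:blocks}
 \sum_{k\in K_m}b_k^2\le4^{m+1}\quad\mbox{and}\quad
 b_k^2\le4^{m+1}/N_m\quad\mbox{for }k\in K_m .
\end{equation}
So, for each $m$, we can place disjoint intervals
$$
 \Gamma_k=[s_k,\,s_k+4^{-m-1}b_k^2)\subseteq[0,1)\qquad(k\in K_m)
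$$
from left to right in the order of $k$. Their lengths are at most $1/N_m$. Intervals belonging to different $m$ may overlap.

Choose a permutation $\pi$ of $\{1,\dots,n\}$ such that $s_k<s_j$ implies $\pi(k)<\pi(j)$. Let $\ell(s)$ be the number of indices $k$ with $s_k\le s$. For $k\in K_m$ and $s\in\Gamma_k$ it follows that
\begin{equation}\label{eq:order}
 \pi(k)\le\ell(s),\qquad\mbox{and}\qquad\ell(s)<\pi(k+1)\ \mbox{ if }k+1\in K_m .
\end{equation}
On the dual of $E$ define
$$
 Q:=\int_0^1P_{\ell(s)}\,ds\quad\mbox{and}\quad
 Q_m:=\sum_{k\in K_m}|\Gamma_k|\,P_{\pi(k)} .
$$
The form $Q$ is positive definite, because $\ell(s)=n$ for $s$ close to $1$. Let $H$ and $G_m$ be the space $E$ with the Hilbert norms dual to $Q^{1/2}$ and $(Q+Q_m)^{1/2}$, respectively. Every point evaluation $\nu$ satisfies $Q(\nu)=1$. Hence
\begin{equation}\label{eq:H}
 \|x\|_\infty\le\|x\|_H\quad\mbox{and}\quad\|x\|_{G_m}\le\|x\|_H .
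\end{equation}
Since $\nu(I)^2\le Q_m(\nu)/|\Gamma_k|$ for $k\in K_m$ and $I\in\cD_{\pi(k)}$, we also have
\begin{equation}\label{eq:indicator}
 \|b_k\one_I\|_{G_m}\le2^{m+1}\quad\mbox{for such $k$ and $I$.}
\end{equation}

The construction rests on the fact that each of the norms $G_m$ is close to the single norm $H$, in the following sense.

\begin{lemma}\label{lem:split}
Every $x\in E$ can be written as $x=y+z$ with
$$
 \|y\|_H\le c\,\|x\|_{G_m}\quad\mbox{and}\quad\|z\|_W\le c\,N_m^{-1/2}\|x\|_{G_m}.
$$
\end{lemma}

\begin{proof}
Fix $\nu$. For $k\in K_m$ and $s\in\Gamma_k$, Lemma~\ref{lem:comb} and \eqref{eq:order} give
$$
 P_{\pi(k)}(\nu)\le2P_{\ell(s)}(\nu)+6(R_{\pi(k)}-R_{\pi(k+1)}),
$$
where $R_{\pi(k+1)}$ is to be read as $0$ if $k$ is the last element of $K_m$. Integrate over $\Gamma_k$ and sum over $k\in K_m$. The intervals are disjoint and have length at most $1/N_m$, and the non-negative differences telescope. We obtain
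$$
 Q_m(\nu)\le2Q(\nu)+6c_0^2\|\nu\|_*^2/N_m .
$$
Consequently
$$
 (Q(\nu)+Q_m(\nu))^{1/2}\le c\,Q(\nu)^{1/2}+c\,N_m^{-1/2}\|\nu\|_* .
$$
The left side is the support function of the unit ball of $G_m$. The right side is the support function of $cB_H+cN_m^{-1/2}B_W$, where $B_H$ and $B_W$ are the unit balls of the two norms in $E$. So the first set is contained in the second.
\end{proof}

\begin{definition}
Let $Z_m$ be the space $E$ with the norm
$$
 \|x\|_{Z_m}:=2^{-m}\max\big(\sqrt{N_m}\,\|x\|_W,\ \|x\|_{G_m}\big),
$$
and let $X_b$ be the space $E$ with the norm
$$
 \|x\|_{X_b}:=\inf\Big\{\Big(\|y\|_H^2+\sum_m\|x_m\|_{Z_m}^2\Big)^{1/2}:\ x=y+\sum_mx_m\Big\}.
$$
\end{definition}

By \eqref{eq:H} and the first inequality of Lemma~\ref{lem:seq} for $n=1$,
\begin{equation}\label{eq:sup}
 \|x\|_\infty\le\Big(1+\sum_m2^mN_m^{-1/2}\Big)\|x\|_{X_b}\le c_\phi\|x\|_{X_b}.
\end{equation}

\begin{proposition}\label{prop:weak}
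For all $h$ we have $\ta(X_b|\cH_h)\le c\,\phi_h$ and $\ta(X_b|\cR_h)\le c$.
\end{proposition}

\begin{proof}
Each $Z_m$ is isometric to a subspace of $W\oplus_\infty l_2$, and $X_b$ is a quotient of the $l_2$--sum of $H$ and the spaces $Z_m$. This proves the second estimate.

Let $d_1,\dots,d_h$ be a Walsh--Paley sequence in $X_b$. Decomposing its Haar coefficients optimally, we find Walsh--Paley sequences with $d_k=e_k+\sum_md_{k,m}$ and
$$
 \sum_k\|d_k|L_2(X_b)\|^2=\sigma^2+\sum_m\sigma_m^2,
$$
where $\sigma^2:=\sum_k\|e_k|L_2(H)\|^2$ and $\sigma_m^2:=\sum_k\|d_{k,m}|L_2(Z_m)\|^2$. Put $g:=\sum_ke_k$ and $f_m:=\sum_kd_{k,m}$. Orthogonality in the Hilbert spaces and the triangle inequality in $W$ give $\|g|L_2(H)\|=\sigma$ and
$$
 \|f_m|L_2(G_m)\|\le2^m\sigma_m,\qquad
 \|f_m|L_2(W)\|\le2^m\sqrt{h/N_m}\,\sigma_m .
$$
Apply Lemma~\ref{lem:split} to each value of $f_m$. This yields $f_m=y_m+z_m$ with
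\begin{align*}
 \|y_m|L_2(H)\|&\le c\,2^m\sigma_m, &
 \|z_m|L_2(W)\|&\le c\,2^mN_m^{-1/2}\sigma_m,\\
 \|z_m|L_2(G_m)\|&\le c\,2^m\sigma_m, &
 \|y_m|L_2(W)\|&\le c\,2^m\sqrt{h/N_m}\,\sigma_m .
\end{align*}
The second line follows from the first by subtraction from $f_m$ and \eqref{eq:H}. In particular
\begin{equation}\label{eq:z}
 \|z_m|L_2(Z_m)\|\le c\,\sigma_m .
\end{equation}

The functions $y_m$ will be moved to other summands. Choose $i\ge0$ with $\phi_h\le2^i<2\phi_h$. Let $m>i$ and $j:=\lceil N_m/h\rceil$. Then $2^m\le\phi_{hj}\le2^i\phi_j$, so $N_{m-i}\le j$ and $j\ge2$. It follows that $N_{m-i}\le2N_m/h$. Using \eqref{eq:H} for $G_{m-i}$, we get
\begin{equation}\label{eq:y}
 \|y_m|L_2(Z_{m-i})\|\le2^{i-m}\Big(\sqrt{2N_m/h}\,\|y_m|L_2(W)\|+\|y_m|L_2(H)\|\Big)\le c\,2^i\sigma_m .
\end{equation}
For the remaining indices,
\begin{equation}\label{eq:rest}
 \Big\|\sum_{m\le i}y_m\Big|L_2(H)\Big\|\le c\sum_{m\le i}2^m\sigma_m\le c\,2^i\Big(\sum_m\sigma_m^2\Big)^{1/2}.
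\end{equation}
Finally, write
$$
 \sum_{k=1}^hd_k=\Big(g+\sum_{m\le i}y_m\Big)+\sum_mz_m+\sum_{m>i}y_m .
$$
By the definition of the norm of $X_b$, the three parts are controlled by \eqref{eq:rest}, \eqref{eq:z} and \eqref{eq:y}, respectively. So the norm of the sum in $L_2(X_b)$ is at most $c\,2^i(\sigma^2+\sum_m\sigma_m^2)^{1/2}$.
\end{proof}

We can now show that Theorem~\ref{th:upper} is sharp in a single space, for all sizes of the differences at once.

\begin{theorem}\label{th:lower}
For every admissible $\phi$ there is a separable Banach space $X_\phi$ of Rademacher type $2$ with the following properties.
\begin{itemize}
\item[\rm(a)] $\ta(X_\phi|\cH_n)\le c\,\phi_n$ for all $n$.
\item[\rm(b)] Whenever $a_1\ge\dots\ge a_n\ge0$, there are a permutation $\pi$ and an $X_\phi$--valued Walsh--Paley sequence $d_1,\dots,d_n$ such that, for all $t$,
$$
 \|d_{\pi(k)}(t)\|\le a_k\quad\mbox{and}\quad
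 \Big\|\sum_{k=1}^nd_k(t)\Big\|\ge c_\phi^{-1}\|a\|_\phi .
$$
\end{itemize}
\end{theorem}

\begin{proof}
For each $n$ choose a countable dense subset of $\cB_\phi^n$ consisting of strictly positive sequences. Let $X_\phi$ be the $l_2$--sum of all the corresponding spaces $X_b$. Both estimates of Proposition~\ref{prop:weak} pass to this sum.

Given $a$, pick one of the chosen sequences $b$ with $\sum_ka_kb_k\ge\|a\|_\phi/2$, and let $\pi$ be its permutation. For $k\in K_m$ and $I\in\cD_{\pi(k)}$, it follows from \eqref{eq:l4}, \eqref{eq:blocks} and \eqref{eq:indicator} that
$$
 \|b_k\one_I\|_{X_b}\le\|b_k\one_I\|_{Z_m}\le2c_0 .
$$
Let $I_j(t)$ be the member of $\cD_j$ containing $t$, and let $I_j'(t)$ be the other half of $I_{j-1}(t)$. Define
$$
 d_{\pi(k)}(t):=\frac{a_kb_k}{4c_0}\big(\one_{I_{\pi(k)}(t)}-\one_{I'_{\pi(k)}(t)}\big)\in X_b .
$$
This is a Walsh--Paley sequence, and $\|d_{\pi(k)}(t)\|\le a_k$. The vector $\sum_kd_k(t)$ is a function in $E$, whose value at the point $t$ is $\sum_ka_kb_k/(4c_0)$. Now (b) follows from \eqref{eq:sup}.
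\end{proof}

\section{Haar type and weak Haar type}\label{sec:main}

Let $1<p<2$. For $1<r\le2$ put
$$
 \Lambda_n(r):=\Big(\sum_{k=1}^nk^{-r'/p'}\Big)^{1/r'} .
$$
Since $\Lambda_n(p)$ is of order $(1+\log n)^{1/p'}$, the following result contains Theorem~\ref{th:intro}.

\begin{theorem}\label{th:main}
Let $1<p<2$.
\begin{itemize}
\item[\rm(a)] For an operator $T$, weak Haar type $p$ and weak martingale type $p$ are equivalent. They hold if and only if there is a constant $C$ such that
\begin{equation}\label{eq:main}
 \Big\|\max_{j\le n}\Big\|\sum_{k=1}^jTd_k\Big\|\ \Big|L_u\Big\|
 \le C\,u\,\Big\|\sum_{k=1}^nk^{-1/p'}d_k^*\Big|L_u\Big\|
\end{equation}
for all Walsh--Paley sequences and all $1\le u<\infty$. For the converse direction, the case $u=2$ without the maximum suffices.
\item[\rm(b)] If $\ta(T|\cH_n)\le\kappa\,n^{1/p-1/2}$ for all $n$, then
$$
 \ta_r(T|\cH_n)\le\ta_r(T|\cM_n)\le c_p\kappa\,\Lambda_n(r)
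$$
for all $n$ and $1<r\le2$.
\item[\rm(c)] There is a Banach space $X$ of weak Haar type $p$ and Rademacher type $2$ such that
$$
 \ta_r(X|\cH_n)\ge c_p^{-1}\Lambda_n(r)
$$
for all $n$ and $1<r\le2$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\phi_n:=n^{1/p-1/2}$. The first assertion of (a) is Proposition~\ref{prop:sym}. Theorem~\ref{th:upper} and \eqref{eq:lorentz} give \eqref{eq:main} with $C=c_p\kappa$. Conversely, \eqref{eq:trivial} and \eqref{eq:lorentz} show that $\|a\|_{p,1}\le c_pn^{1/p-1/2}\|a\|_2$, so the case $u=2$ implies weak Haar type $p$.

For (b), use \eqref{eq:main} with $u=r$, H\"older's inequality $\|a\|_{p,1}\le\Lambda_n(r)\|a\|_r$, and Proposition~\ref{prop:sym}.

For (c), apply Theorem~\ref{th:lower} to $a_k:=k^{-(r'-1)/p'}$. For this sequence H\"older's inequality is an equality.
\end{proof}

In particular, the best bound for the Haar type $r$ constant in Theorem~\ref{th:wenzel} is of order $(p-r)^{-1/p'}$ as $r\uparrow p$, for spaces as well as for operators. By Pisier's theorem, the space in (c) has no equivalent $p$--smooth norm.

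\section{Final remarks}\label{sec:final}

Theorem~\ref{th:lower} also tells us how the Haar type ideal norms of a space can grow. Call two positive sequences {\em equivalent\/} if their quotient is bounded and bounded away from zero.

\begin{corollary}
A sequence is equivalent to $(\ta(X|\cH_n))$ for some Banach space $X\ne\{0\}$ if and only if it is equivalent to $(\sqrt n)$ or to an admissible sequence.
\end{corollary}

\begin{proof}
The sequence $(\ta(X|\cM_n))$ starts with $1$, is non-decreasing, and is bounded by $\sqrt n$. Forming blocks of consecutive differences shows that it is submultiplicative. So it is admissible or equal to $(\sqrt n)$, and Proposition~\ref{prop:sym} gives the necessity.

The order $\sqrt n$ occurs for $l_1$. If $\phi$ is admissible, then $\phi_n\le\phi_h\phi_{\lceil n/h\rceil}\le c_\phi\phi_h\sqrt{n/h}$ for $h\le n$. Hence the constant sequence $\phi_n/(c_\phi\sqrt n)$ belongs to $\cB_\phi^n$. Theorem~\ref{th:lower} with $a=(1,\dots,1)$ shows that $(\ta(X_\phi|\cH_n))$ is equivalent to $\phi$.
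\end{proof}

It is also left open in \cite{wen95} whether weak Rademacher type and weak Haar type agree for Banach lattices. They do. The proof is a finite version of the lattice renormings of Figiel and Johnson \cite{fj} and Figiel \cite{fig}; see \cite{lt} for the facts about lattices that we use.

\begin{proposition}\label{prop:lattice}
Let $X$ be a Banach lattice that is $s$--concave with constant $M$, where $2\le s<\infty$. Then
$$
 \ta_r(X|\cH_n)\le3M\sqrt s\;\ta_r(X|\cR_n)\quad\mbox{for all $n$ and $1\le r\le2$.}
$$
\end{proposition}

\begin{proof}
Passing to a separable sublattice, we may assume that $X$ is a K\"othe function space. Let $K:=\sqrt2\,\ta_r(X|\cR_n)$. By Khintchine's inequality,
$\|(\sum_{i\le n}z_i^2)^{1/2}\|\le K(\sum_{i\le n}\|z_i\|^r)^{1/r}$. For $0\le m\le n$ define
\begin{align*}
 U_m(x)&:=\sup_{z_1,\dots,z_m\in X}\Big\{\Big\|\Big(x^2+\sum_iz_i^2\Big)^{1/2}\Big\|^r-2K^r\sum_i\|z_i\|^r\Big\},\\
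 V_m(x)&:=\sup_{(\theta_j)}\Big(\sum_jU_m(\theta_jx)^{s/r}\Big)^{r/s},
\end{align*}
where $(\theta_j)$ runs through the finite families of measurable functions $\theta_j\ge0$ with $\sum_j\theta_j^s\le1$. Both expressions are monotone in $|x|$ and homogeneous of degree $r$, and
$$
 \|x\|^r\le U_m(x)\le2\|x\|^r,\qquad\|x\|^r\le V_m(x)\le2M^r\|x\|^r .
$$
For $m<n$ we have $U_m((x^2+z^2)^{1/2})\le U_{m+1}(x)+2K^r\|z\|^r$. Minkowski's inequality and $s$--concavity turn this into
$$
 V_m((x^2+z^2)^{1/2})\le V_{m+1}(x)+2(KM)^r\|z\|^r .
$$
Joining two families $(\theta_j)$ shows that $V_m(x)^{s/r}$ is a superadditive function of $|x|^s$. Being positively homogeneous, it is concave. The two-point inequality
$$
 \big(\tfrac12|x+v|^s+\tfrac12|x-v|^s\big)^{1/s}\le(x^2+(s-1)v^2)^{1/2}
$$
therefore yields
$$
 \tfrac12\big(V_m(x+v)+V_m(x-v)\big)\le V_m((x^2+sv^2)^{1/2})
 \le V_{m+1}(x)+2(KM\sqrt s)^r\|v\|^r .
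$$
For a Walsh--Paley martingale $f_k=d_1+\dots+d_k$ this means that
$$
 \E V_{n-k}(f_k)\le\E V_{n-k+1}(f_{k-1})+2(KM\sqrt s)^r\,\E\|d_k\|^r .
$$
Sum over $k$, and use $V_n(0)=0$ and $\|f_n\|^r\le V_0(f_n)$.
\end{proof}

A lattice of weak Rademacher type $p>1$ has non-trivial type \cite{mas}, and so it is $s$--concave for some $s<\infty$. By the case $r=2$, it has weak Haar type $p$.

Such a lattice is never extremal in Theorem~\ref{th:main}. Indeed, order $n$ vectors by decreasing norm and group them into blocks of lengths $1,2,4,\dots$. The Rademacher sums over these blocks are independent and symmetric, so weak Rademacher type $p$ gives
$$
 \ta_p(X|\cR_n)\le c_X\,\ta_p(X|\cR_{1+\lfloor\log_2n\rfloor}).
$$
By iteration and Proposition~\ref{prop:lattice}, $\ta_p(X|\cH_n)$ grows more slowly than every iterated logarithm. We have not determined the exact rate in this class.

\begin{problem}
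How fast can $\ta_p(X|\cH_n)$ grow for a Banach lattice $X$ of weak Haar type $p$\/?
\end{problem}

\end{document}
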